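# Holonomy groupoids of singular foliations and subalgebroids without finite generation

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct a holonomy groupoid for every Stefan–Sussmann foliation, and more generally for every closed module of sections of an integrable Lie algebroid which is preserved by its own flows. No finite generation is assumed. The groupoid is diffeological, it differentiates to the given module, it is minimal, and over each leaf it is a finite-dimensional Lie groupoid. For foliations we prove that holonomy and transverse model determine the smooth germ along an embedded leaf. We deduce a slice theorem, with compact structure group, around every embedded leaf with finite fundamental group.

*2020 AMS subject classification:* Primary 22A22, 57R30. Secondary 58H05, 26E10.

# Introduction

A *Stefan foliation* of a manifold $M$ is a partition into connected immersed submanifolds, the leaves, such that every vector tangent to a leaf extends to a vector field tangent to all leaves. These are exactly the partitions into orbits of arbitrary families of vector fields [21][22]. The problem of attaching a holonomy groupoid to such a partition goes back to Pradines [20].

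## Subject of the paper

The existing theory starts from finer data, namely a *locally finitely generated* involutive module. Androulidakis and Skandalis [1] built the holonomy groupoid of such a module of vector fields, and Debord [9] proved that it is smooth over each leaf. Zambon [27] extended the construction to singular subalgebroids of an integrable Lie algebroid. Androulidakis and Zambon [3] then showed that the result is a diffeological groupoid from which the module is recovered by differentiation.

A partition does not single out a finitely generated module. The module it does single out consists of all vector fields tangent to the leaves. This module fails to be locally finitely generated already for the partition of $\mathbb R$ into $(0,\infty)$ and the points $x\le0$. With this example in view, [3, Rem. 3.4 a)] leaves open whether modules that are not locally finitely generated can be integrated by diffeological groupoids. We show that they can, in the following class.

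**Definition.** Let $G\rightrightarrows M$ be a Lie groupoid with Lie algebroid $A$. A submodule $\mathcal B\subset\Gamma_c(A)$ is **stable** if it is preserved by the flows of its own elements. It is a **Stefan subalgebroid** if it is stable and closed in $\Gamma_c(A)$ for the $C^\infty$ topology.

Both conditions hold automatically for the module attached to a Stefan foliation.

## Results

By a groupoid *over $G$* we mean a diffeological groupoid on $M$ with a smooth morphism to $G$ covering the identity. As in [3], its *velocity module* consists of the initial velocities, read in $A$, of its families of bisections.

*I) Which closed modules are velocity modules, and is there a best groupoid?*

**Theorem A.** A closed submodule $\mathcal B\subset\Gamma_c(A)$ is the velocity module of a diffeological groupoid over $G$ if and only if it is stable. In that case there is a canonical source-connected diffeological groupoid $\Phi\colon H(\mathcal B)\to G$ with the following properties.

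i) Its velocity module is $\mathcal B$, every element of $\mathcal B$ comes from a 1-parameter group of bisections, and $\Phi$ is injective on bisections.

ii) It is terminal among the source-connected groupoids over $G$ which have the extension property and whose velocity module lies in $\mathcal B$.

iii) Its restriction to any leaf is a finite-dimensional Hausdorff Lie groupoid, whose Lie algebroid has the fibers $\mathcal B/I_x\mathcal B$.

iv) If $\mathcal B$ is locally finitely generated, it is the holonomy groupoid of [1][27], with the diffeology of [3].

The extension property (Def. 3.3) says that a plot through a unit spreads out to a family of bisections. All Lie groupoids have it. For $G=M\times M$ we obtain an answer to Pradines' problem.

**Corollary.** Let $M$ carry a Stefan foliation. Among the source-connected diffeological groupoids on $M$ with the extension property whose orbits lie in leaves, there is a terminal one. Its orbits are the leaves, and over each leaf it is a finite-dimensional Lie groupoid.

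The dimension in iii) need not be locally bounded on $M$ (Ex. 1.2 c)), so the finite-dimensional bisubmersions of [1] cannot serve as charts. Moreover, the fiber $\mathcal B/I_x\mathcal B$ ignores all sections that are flat at $x$. This raises a second question.

*II) Does a finite-dimensional holonomy group remember the foliation?*

Near a point of a leaf $L$ of codimension $q$, the foliation is the product of $L$ with a *transverse model* $\mathcal T$ on $(\mathbb R^q,0)$. The symmetries of $\mathcal T$ have a finite-dimensional quotient Lie group $\mathrm{Hol}(\mathcal T)$, defined in §5.2.

**Theorem B.** Let $\mathcal F$ be a Stefan subalgebroid of $TM$, for instance the module of a Stefan foliation. Let $L$ be an embedded leaf with transverse model $\mathcal T$, and let $x\in L$.

i) The holonomy bundle $H(\mathcal F)_x\to L$ induces a principal $\mathrm{Hol}(\mathcal T)$-bundle which determines the smooth germ of $\mathcal F$ along $L$. Every principal $\mathrm{Hol}(\mathcal T)$-bundle over $L$ comes from such a germ.

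ii) Suppose the holonomy group at $x$ has finitely many components, as it does when $\pi_1(L)$ is finite. Then there are a compact Lie group $K$, a principal $K$-bundle $P\to L$, and coordinates on $\mathbb R^q$ in which $K$ acts orthogonally and preserves $\mathcal T$, such that near $L$

$$(M,\mathcal F)\cong P\times_K(\mathbb R^q,\mathcal T).$$

For regular foliations, i) is the theorem of Ehresmann and Haefliger that holonomy determines the germ along a leaf, and ii) is the local model of Reeb's stability theorem.

**Remark.** Two ideas replace finite generation.

- A closed module is determined by its Taylor series (Whitney), and these form modules over a Noetherian ring. This reduces Theorem A iii) to a statement about finite jets.
- Theorem B concerns germs, so Taylor series do not suffice. The natural Newton iteration loses derivatives, and we have no smoothing operators preserving an arbitrary closed module. We therefore replace every linear operation in the iteration by a long *composition* of diffeomorphisms already at hand. Compositions preserve the foliation and lose no derivatives.

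We do not treat modules that are neither closed nor finitely generated, and we do not construct $C^*$-algebras.

**Structure of the paper:** §1 collects what we need about closed modules, and §2 constructs $H(\mathcal B)$. Theorem A is proved in §3, except for part iii), which occupies §4. Theorem B is proved in §5. The analytic arguments are in Appendix A.

**Relation to the literature:** Before [1], holonomy groupoids were built under regularity assumptions by Bigonnet–Pradines [4] and Debord [8], and Dazord [7] studied the holonomy of a single leaf of a Stefan foliation. Our construction borrows the use of time-dependent sections from Garmendia–Villatoro [12], and the idea of dividing by flows of $I_x\mathcal F$ from [2]. These two works assume finite generation, as does the recent [25]. Villatoro [26] allows infinitely generated sheaves and obtains a set-theoretic groupoid.

The formal counterpart of Theorem B i) is due to Fischer and Laurent-Gengoux [10], following Laurent-Gengoux and Ryvkin [16]. It is observed in [10] that finite generation is automatic in the formal setting; see also [18]. Smooth classifications for special transverse models appear in [11][5], and slice theorems for singular Riemannian foliations in [19][18]. The interpolation argument in the appendix follows the Nash–Moser pattern, and the averaging of almost actions goes back to Bochner and to Grove–Karcher–Ruh [14].

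**Conventions and notation:** Manifolds, including $G$, are Hausdorff and second countable, except that $\mathrm{Hol}(\mathcal T)$ may have uncountably many components. For diffeological groupoids we follow [3, §1.4, §2]. Source and target are $\mathbf s,\mathbf t$, and $H_x=\mathbf s^{-1}(x)$. The isotropy group is $H_x^x$. Source-connected means that source fibers are connected by smooth paths. Parameter spaces may have corners, and a path is a smooth family over $[0,1]$. The $C^\infty$ topology is that of uniform convergence of all derivatives on compact sets. The ideal of functions vanishing at $x$ is $I_x$.

# 1 Background on bisections and closed modules

In this section we fix notation for bisections, recall Whitney's spectral theorem, and show that closed modules have finite-dimensional fibers.

## 1.1 Stefan subalgebroids and examples

A global bisection is a section $b$ of $\mathbf s$ such that $\varphi_b=\mathbf t\circ b$ is a diffeomorphism of $M$. The product is $(bc)(x)=b(\varphi_c(x))\,c(x)$. Let $\mathrm{Bis}(G)$ be the group of compactly supported bisections. Its plots are the smooth families whose supports lie, locally in the parameter, in a fixed compact set. Smooth families in $\Gamma_c(A)$ are understood in the same way.

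The **velocity** of a path $b_t$ is $\delta b_t=\frac d{d\varepsilon}|_0\,b_{t+\varepsilon}b_t^{-1}\in\Gamma_c(A)$. Every path in $\Gamma_c(A)$ is the velocity of a unique path starting at $1$. A constant velocity $\alpha$ gives $\exp(t\alpha)$. We have

$$\delta(bc)=\delta b+\mathrm{Ad}_b\,\delta c,\qquad \delta(b^{-1})=-\mathrm{Ad}_{b^{-1}}\delta b.\tag{1.1}$$

**Definition 1.1.** A **Stefan subalgebroid** is a $C^\infty(M)$-submodule $\mathcal B\subset\Gamma_c(A)$ which is closed in $\Gamma_c(A)$ and satisfies $\mathrm{Ad}_{\exp\alpha}\mathcal B=\mathcal B$ for all $\alpha\in\mathcal B$.

Differentiating shows that such a module is involutive.

**Examples 1.2.** a) The compactly supported vector fields tangent to the leaves of a Stefan foliation form a Stefan subalgebroid of $TM$. Indeed, tangency is a closed condition, and the flows preserve the leaves.

b) Singular subalgebroids are stable, by [1, Prop. 1.6] applied to the associated right-invariant foliation of $G$. They are closed when they are locally generated by real analytic sections [17, Ch. VI].

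c) Take the vector fields on $\mathbb R^2$ which vanish to order $j$ at $(1/j,0)$ for every $j\geq1$. They form a Stefan subalgebroid whose fiber at $(1/j,0)$ has dimension $2(j+1)$.

d) The vector fields $a\partial_x+b\partial_y$ with $b=0$ on $\{x\le0\}$ form a closed involutive module which is not stable.

## 1.2 Jets

Fix a submodule $\mathcal B\subset\Gamma_c(A)$ and a point $x$. Let $\widehat A_x$ be the module of Taylor series of sections at $x$, and let $\mathfrak m$ be the maximal ideal of the ring of formal power series. By Borel's theorem the image $\widehat{\mathcal B}_x$ of $\mathcal B$ is a submodule of $\widehat A_x$. Its image in the space of $k$-jets is denoted $J^k_x\mathcal B$. A local section **belongs locally to $\mathcal B$** if its $k$-jet at $x$ lies in $J^k_x\mathcal B$ for all $k$ and all $x$ in its domain.

**Theorem 1.3** (Whitney; see [17, Ch. II], [23, Ch. V])**.** A section in $\Gamma_c(A)$ lies in the closure of $\mathcal B$ if and only if it belongs locally to $\mathcal B$.

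We will often let the parameter of a family depend on the point.

**Lemma 1.4.** Let $\gamma_\lambda$ be a smooth family of local sections belonging locally to $\mathcal B$, and let $a$ be a smooth map to the parameter space. Then the **diagonal** $y\mapsto\gamma_{a(y)}(y)$ belongs locally to $\mathcal B$. Its $k$-jet at $x$ is congruent to that of $\gamma_{a(x)}$ modulo $\mathfrak mJ^k_x\mathcal B$.

*Proof.* Choose coordinates with $a(x)=0$. The diagonal has the same $k$-jet at $x$ as $\sum_{|\nu|\le k}a^\nu\,\partial_\lambda^\nu\gamma|_{\lambda=0}/\nu!$. The $k$-jets of the $\partial_\lambda^\nu\gamma$ lie in the finite-dimensional space $J^k_x\mathcal B$. □

## 1.3 The fibers of a closed module

By the Artin–Rees lemma there is an integer $k=k(x)\geq1$ such that

$$\widehat{\mathcal B}_x\cap\mathfrak m^{k+1}\widehat A_x\subset\mathfrak m\widehat{\mathcal B}_x .\tag{1.2}$$

A section belonging locally to $\mathcal B$ is **null at $x$** if its Taylor series lies in $\mathfrak m\widehat{\mathcal B}_x$. By (1.2), this holds exactly when its $k$-jet lies in $\mathfrak mJ^k_x\mathcal B$. The next lemma is a version with parameters of a classical division argument (compare [23, Ch. V]).

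**Lemma 1.5.** Let $\mathcal B$ be closed, and let $\alpha_t$ be a path in $\mathcal B$ consisting of sections null at $x$. Then $\alpha_t=\sum_i f_i\beta_{i,t}$ for finitely many $f_i\in I_x$ and paths $\beta_{i,t}$ in $\mathcal B$. In particular the fiber

$$\mathcal B_x:=\mathcal B/I_x\mathcal B\cong J^k_x\mathcal B/\mathfrak mJ^k_x\mathcal B$$

is finite-dimensional.

*Proof.* Choose $f_i\in I_x$ and $\beta_i\in\mathcal B$ such that the Taylor series $\gamma_i$ of the $f_i\beta_i$ generate $E=\mathfrak m\widehat{\mathcal B}_x$. For each $j$, the map $(h_i)\mapsto\sum h_i\gamma_i$ sends tuples of homogeneous polynomials of degree $j$ onto $\mathfrak m^jE/\mathfrak m^{j+1}E$. Choose a linear right inverse for each $j$.

Applying these inverses successively writes every $\xi\in E$ as $\sum g_i\gamma_i$, where the degree $j$ part of $g_i$ is a linear function of $\xi$ modulo $\mathfrak m^{j+1}E$. By Artin–Rees it is a linear function of a finite jet of $\xi$. So for the Taylor series of $\alpha_t$, all coefficients of the $g_i$ are smooth in $t$. Borel's theorem with parameters gives smooth functions $g_i(t,y)$ such that

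$$r_t=\alpha_t-\sum_i f_i\,g_i(t,\cdot)\beta_i\in\mathcal B$$

is flat at $x$ for all $t$.

Let $f_0$ be a function which vanishes only at $x$ and equals $|y|^2$ in coordinates centered at $x$. Then $r_t/f_0$ is a smooth family, flat at $x$. It belongs locally to $\mathcal B$, so it lies in $\mathcal B$ by Theorem 1.3. Writing $r_t=f_0\cdot(r_t/f_0)$ finishes the proof. □

# 2 Construction of the holonomy groupoid

Fix a Stefan subalgebroid $\mathcal B$. We first integrate it to a group, and then pass to a quotient of the action groupoid.

## 2.1 The group of bisections

Let $\mathcal G=\mathcal G(\mathcal B)\subset\mathrm{Bis}(G)$ be the set of endpoints of paths which start at $1$ and have velocity in $\mathcal B$. We give it the subspace diffeology. Let $Z^k_x$ be the manifold of $k$-jets at $x$ of local bisections of $G$. It is a source fiber of the jet groupoid, and $\mathrm{Bis}(G)$ acts on it by left multiplication.

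We use the Stefan–Sussmann theorem in the following form [21][22][15, §3]. If a vector space $\mathcal V$ of complete vector fields is invariant under the flows of its elements, then its orbits are initial submanifolds with tangent spaces $\mathcal V(z)$. Here *initial* means that a smooth map to the ambient manifold with values in the orbit is smooth as a map to the orbit.

**Proposition 2.1.** a) The set $R^k_x=j^k_x\mathcal G$ is an initial submanifold of $Z^k_x$, with tangent space $J^k_x\mathcal B$ at the unit.

b) $\mathcal G$ is a group, and $\mathrm{Ad}_b\mathcal B=\mathcal B$ for all $b\in\mathcal G$.

c) Every path in $\mathcal G$ has its velocity in $\mathcal B$.

*Proof.* a) A section $\alpha$ induces a complete vector field $\alpha^Z$ on $Z^k_x$. Its value at $j^k_xb$ is the right translate of the $k$-jet of $\alpha$ at $\varphi_b(x)$. By stability, the space $\{\alpha^Z:\alpha\in\mathcal B\}$ is invariant under its flows. Let $R$ be the orbit of the unit.

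If $\delta b_t\in\mathcal B$, then $j^k_xb_t$ is an integral curve of a time-dependent vector field tangent to all orbits, so it stays in one orbit. Hence $R^k_x=R$. In particular, every finite jet of an element of $\mathcal G$ is the jet of a finite product of exponentials of elements of $\mathcal B$.

b) The $k$-jet of $\mathrm{Ad}_b\alpha$ at $\varphi_b(x)$ depends only on $j^{k+1}_xb$ and $j^k_x\alpha$. By the last observation, $\mathrm{Ad}_b$ maps $J^k_x\mathcal B$ onto $J^k_{\varphi_b(x)}\mathcal B$. Theorem 1.3 gives $\mathrm{Ad}_b\mathcal B=\mathcal B$, and then (1.1) shows that $\mathcal G$ is a group.

c) The curve $j^k_xb_t$ lies in $R^k_x$, so it is tangent to $R^k_x$. Thus $\delta b_t$ belongs locally to $\mathcal B$, and Theorem 1.3 applies. □

The **leaves** of $\mathcal B$ are the orbits of $\mathcal G$ in $M$. By the same argument they are initial submanifolds.

**Remark 2.2.** Let $b_\lambda$ be a family of *local* bisections whose velocities, in all directions of the parameter, belong locally to $\mathcal B$. Near any point and for $\lambda$ near $\lambda_0$, the family $b_\lambda b_{\lambda_0}^{-1}$ agrees with a smooth family in $\mathcal G$ passing through $1$. To see this, multiply the velocity of $t\mapsto b_{\lambda_0+t(\lambda-\lambda_0)}$ by a cutoff function and integrate. In particular $b_\lambda b_{\lambda_0}^{-1}$ preserves the sections belonging locally to $\mathcal B$.

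## 2.2 The holonomy groupoid

For $x\in M$ put

$$N_x=\{\,n_x\ :\ y\mapsto n_y\in\mathcal G\text{ is smooth near }x\text{ and }n_y(y)=1_y\text{ for all }y\,\}.$$

This is a subgroup of $\mathcal G$. The family $y\mapsto b\,n_{\varphi_b^{-1}(y)}\,b^{-1}$ shows that $bN_xb^{-1}=N_{\varphi_b(x)}$.

**Definition 2.3.** The **holonomy groupoid** $H=H(\mathcal B)$ is the quotient of $\mathcal G\times M$ by the relation $(b,x)\sim(bn,x)$, $n\in N_x$, with the quotient diffeology. Its structure maps and its morphism to $G$ are

$$\mathbf s[b,x]=x,\quad \mathbf t[b,x]=\varphi_b(x),\quad [b,\varphi_c(x)]\,[c,x]=[bc,x],\quad \Phi[b,x]=b(x).$$

Plots lift locally to $\mathcal G\times M$, so these maps and the inversion are smooth. The groupoid is source-connected and its orbits are the leaves.

**Proposition 2.4.** a) The quotient map $\mathcal G\times M\to H$ is a local subduction: every plot $h_u$ lifts near $u_0$ through any prescribed representative of $h_{u_0}$.

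b) Two smooth local sections of $\mathbf s\colon H\to M$ with the same composition with $\Phi$ are equal.

*Proof.* a) Take any local lift $(b_u,x_u)$ and put $x=x_{u_0}$. The prescribed representative is $(b_{u_0}n_x,x)$ for a family $n_y$ as above. This family shows that $n_y\in N_y$ for all $y$ near $x$. Hence $(b_un_{x_u},x_u)$ is the required lift.

b) Write the sections locally as $[c_y,y]$ and $[c_y',y]$, with $c_y(y)=c'_y(y)$. Then $n_y=c_y^{-1}c'_y$ satisfies $n_y(y)=1_y$, so $n_y\in N_y$. □

# 3 Differentiation and minimality

In this section we prove Theorem A, apart from item iii).

## 3.1 Velocity modules

Let $\Psi\colon H'\to G$ be any diffeological groupoid over $G$. Its **velocity module** is

$$\mathcal S(H')=\Big\{\tfrac d{dt}\big|_0\Psi\kappa_t\ :\ \kappa_t\text{ a smooth family of global bisections of }H',\ \kappa_0=1\Big\}\cap\Gamma_c(A).$$

It is a module, as in [3, Lemma A.1]: products of families add velocities, and $\kappa_{f(x)t}(x)$ multiplies the velocity by $f\in C_c^\infty(M)$. The second operation also shows that the families can be taken compactly supported.

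**Theorem 3.1.** If $\mathcal B$ is a Stefan subalgebroid, then $\mathcal S(H(\mathcal B))=\mathcal B$. Each $\alpha\in\mathcal B$ is the velocity of a 1-parameter group of bisections.

*Proof.* The 1-parameter group is $x\mapsto[\exp t\alpha,x]$. Conversely, write a family locally as $\kappa_t(y)=[c_{t,y},y]$. Since $c_{0,y}(y)=1_y$, its initial velocity is $y\mapsto\beta_y(y)$, where $\beta_y$ is the velocity of $t\mapsto c_{t,y}$ at $0$. We have $\beta_y\in\mathcal B$ by Prop. 2.1 c). Lemma 1.4 and Theorem 1.3 finish the proof. □

**Proposition 3.2.** For every diffeological groupoid $H'$ over $G$, the closure of $\mathcal S=\mathcal S(H')$ is stable.

*Proof.* Let $\alpha\in\mathcal S$ be the initial velocity of a compactly supported family $b_t=\Psi\kappa_t$. Conjugating families by $\kappa_t$ shows that $\mathrm{Ad}_{b_t}\mathcal S=\mathcal S$. The powers $(b_{1/n})^n$ converge to $\exp\alpha$ in the $C^\infty$ topology; this is the convergence of Euler's method, applied on each jet groupoid. Hence $\mathrm{Ad}_{\exp\alpha}$ maps $\overline{\mathcal S}$ into itself.

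Any $\alpha\in\overline{\mathcal S}$ is a limit of elements $\alpha_j\in\mathcal S$, which after a cutoff have support in a fixed compact set. Then $\exp\alpha_j\to\exp\alpha$, and the conclusion passes to the limit. □

These two statements prove the first sentence of Theorem A. With Prop. 2.4 b) they prove item i).

## 3.2 The holonomy groupoid is minimal

The holonomy-like property required in [3] forces finite generation [3, Lemma A.2]. We use the following condition in its place.

**Definition 3.3.** A diffeological groupoid $H'$ has the **extension property** if for every plot $h_u$ with $h_0=1_x$ there is a plot $\kappa(u,y)$, defined near $(0,x)$, with

$$\mathbf s\,\kappa(u,y)=y,\qquad\kappa(0,y)=1_y,\qquad\kappa(u,\mathbf s h_u)=h_u.$$

**Remark 3.4.** The groupoid $H(\mathcal B)$ has this property. By Prop. 2.4 a) we can write $h_u=[b_u,x_u]$ with $b_0=1$, and we take $\kappa(u,y)=[b_u,y]$.

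The property also holds whenever each such plot $h$ and the unit section factor through a common pointed plot $\chi$. In that case $\mathbf s\circ\chi$ is a submersion at the base point. So there are coordinates $(w,y)$ with $\mathbf s\chi(w,y)=y$ and $\chi(0,y)=1_y$, and we take $\kappa(u,y)=\chi(w(u),y)$. This covers Lie groupoids, diffeologies generated by local subductions [3, Def. 2.21], and weakly filtered diffeologies [6].

**Theorem 3.5.** Let $\mathcal B$ be a Stefan subalgebroid. Let $\Psi\colon H'\to G$ be source-connected, with the extension property and with $\mathcal S(H')\subset\mathcal B$. Then there is a unique smooth morphism $\pi\colon H'\to H(\mathcal B)$ with $\Phi\pi=\Psi$.

*Proof.* Let $\mathcal G'$ be the group of global bisections $\kappa$ of $H'$ with $\Psi\kappa\in\mathcal G$.

Claim: *If $h_u$ is a plot with $h_0=1_x$, then near $u=0$ there are $\kappa_u\in\mathcal G'$ with $\kappa_0=1$ and $\kappa_u(\mathbf sh_u)=h_u$, such that $\Psi\kappa_u$ is a plot of $\mathcal G$.*

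Take $\kappa(u,y)$ as in Def. 3.3, and a function $\chi$ with small support which equals $1$ near $x$. Put $\kappa_u(y)=\kappa(\chi(y)u,y)$ and extend by units. For small $u$ these are global bisections. The velocity of $t\mapsto\Psi\kappa_{tu}$ comes from the family $\varepsilon\mapsto\kappa_{(t+\varepsilon)u}\kappa_{tu}^{-1}$, so it lies in $\mathcal S(H')\subset\mathcal B$. Hence $\Psi\kappa_u\in\mathcal G$. △

Let $h_t$ be a path in a source fiber. Applying the claim to $h_th_{t_0}^{-1}$ shows that the property of lying on an element of $\mathcal G'$ is locally constant in $t$. So every point of $H'$ has the form $\kappa(x)$ with $\kappa\in\mathcal G'$. Define

$$\pi(\kappa(x))=[\Psi\kappa,x].$$

To see that this is well defined, it is enough to treat the case $\kappa(x)=1_x$. Apply the claim to the plot $y\mapsto\kappa(y)$. It gives a plot $c_y$ of $\mathcal G$ with $c_x=1$ and $c_y(y)=\Psi\kappa(y)$. By Prop. 2.4 b), $[\Psi\kappa,x]=[c_x,x]=1_x$.

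The map $\pi$ is a morphism. It is smooth by the claim, since left translation by an element of $\mathcal G'$ moves any given point of a plot to a unit. It is unique by Prop. 2.4 b), since every point lies on a bisection. □

## 3.3 The finitely generated case

**Proposition 3.6.** If the Stefan subalgebroid $\mathcal B$ is locally finitely generated, then $H(\mathcal B)$ is isomorphic over $G$ to the diffeological groupoid $H^G(\mathcal B)$ of [3].

*Proof.* The diffeology of $H^G(\mathcal B)$ is generated by local subductions, and its velocity module is $\mathcal B$ [3, Cor. 2.25, Thm. A.7]. So Theorem 3.5 gives $\pi\colon H^G(\mathcal B)\to H(\mathcal B)$. Also, a local bisection of $G$ has at most one lift to $H^G(\mathcal B)$, by the proof of [3, Thm. 4.19].

We claim that every plot $b_u$ of $\mathcal G$ lifts to a smooth family $\widehat b_u$ of bisections of $H^G(\mathcal B)$. Lifts are unique and can be multiplied, and $\mathcal G$ is path-connected. So it suffices to lift near $(0,x)$ when $b_0=1$.

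Take a path-holonomy bisubmersion $(U,\varphi)$ at $x$, built from generators $\alpha_1,\dots,\alpha_p$ of $\mathcal B$ over an open set $V$. The generators define a continuous surjection from $C^\infty(V)^p$ onto the Fréchet space of sections over $V$ which belong locally to $\mathcal B$. Smooth families lift through a surjection of Fréchet spaces [24, Prop. 43.9, Thms. 44.1, 50.1]. Hence the velocity of $t\mapsto b_{tu}$ on $V$ is $\sum f_i(t,u,\cdot)\alpha_i$, with smooth $f_i$ which can be chosen to vanish at $u=0$.

Choose vector fields $Z_i$ on $U$ that are $\varphi$-related to the right-invariant fields of the $\alpha_i$ [3, Def. 1.3]. For small $u$, the time-one flow of $\sum f_i(t,u,\mathbf t\varphi(\cdot))Z_i$ carries the zero section to a bisection of $U$ over $b_u$. This proves the claim.

The smooth morphism $(b,x)\mapsto\widehat b(x)$ kills $N_x$, because $y\mapsto\widehat{n_y}(y)$ lifts the unit section. It therefore descends to $H(\mathcal B)$. Its two compositions with $\pi$ fix all bisections, by uniqueness of lifts, so they are identities. □

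# 4 Longitudinal smoothness

We now prove Theorem A iii), by exhibiting each source fiber as a covering of a manifold built from finite jets.

**Theorem 4.1.** Let $\mathcal B$ be a Stefan subalgebroid and $L$ the leaf through $x$.

a) With the subspace diffeology, $H_x$ is a Hausdorff, second countable manifold. The map $\alpha\mapsto\frac d{dt}|_0[\exp t\alpha,x]$ induces an isomorphism $\mathcal B_x\cong T_{1_x}H_x$.

b) The **holonomy group** $H_x^x$ is a Lie group, $\mathbf t\colon H_x\to L$ is a principal $H_x^x$-bundle, and $H|_L$ is its gauge groupoid.

We need to bound $N_x$ from below and from above.

**Lemma 4.2.** Let $b_t$ be a path in $\mathcal G$ with $b_0=1$ whose velocities are null at $x$. Then $b_1\in N_x$.

*Proof.* Write $\delta b_t=\sum f_i\beta_{i,t}$ as in Lemma 1.5. For $y\in M$, let $c_{t,y}$ be the path in $\mathcal G$ starting at $1$ with velocity

$$\sum_i f_i(\varphi_{b_t}(y))\,\beta_{i,t}.$$

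The curve $b_t(y)$ solves the differential equation on $G$ which defines $c_{t,y}(y)$. Hence $c_{1,y}(y)=b_1(y)$. Also $c_{1,x}=1$, because $\varphi_{b_t}(x)=x$ and $f_i(x)=0$. The family $n_y=c_{1,y}^{-1}b_1$ shows that $b_1\in N_x$. □

Fix $k=k(x)$ as in (1.2). Let $\Gamma\subset Z^k_x$ be the Lie group of jets of bisections $b$ with $\varphi_b(x)=x$. Since $I_x\mathcal B$ is closed under brackets, its image $\mathfrak n=\mathfrak mJ^k_x\mathcal B$ is a subalgebra of the Lie algebra of $\Gamma$.

**Lemma 4.3.** The group $N^k=j^k_xN_x$ is a closed subgroup of $\Gamma$ with Lie algebra $\mathfrak n$.

*Proof.* Let $Q$ be the connected Lie subgroup with Lie algebra $\mathfrak n$. Let $\Delta$ be the set of $k$-jets at $x$ of local bisections of the form $y\mapsto c_y(y)$, where $c_y$ is a plot of $\mathcal G$ with $c_x=1$. The set $\Delta$ is a group: if $b,b'$ are the diagonals of $c,c'$, then $bb'$ and $b^{-1}$ are the diagonals of $c_{\varphi_{b'}(y)}c'_y$ and $c^{-1}_{\varphi_b^{-1}(y)}$. We have

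$$Q\subset N^k\subset\Delta .$$

The first inclusion is Lemma 4.2. For the second, take $c_y=n_xn_y^{-1}$.

Use coordinates centered at $x$. The derivative of $y\mapsto c_y(y)$ at $x$ is that of the unit section plus a linear map $\ell\colon T_xM\to A_x$. By Prop. 2.1 c), $\ell$ takes values in $\mathcal B(x)=\{\alpha(x):\alpha\in\mathcal B\}$.

Let $U\subset\Gamma$ be the closed subgroup of elements with trivial 1-jet, and $\mathfrak u$ its Lie algebra. This group is nilpotent and simply connected, so $\exp\colon\mathfrak u\to U$ is a diffeomorphism. If $\ell=0$, the maps $y\mapsto c_{ty}(y)$ define a path in $U$ starting at $1$. By Lemma 1.4 its velocity lies in $\mathfrak n$. Therefore

$$\Delta\cap U=\exp(\mathfrak n\cap\mathfrak u).\tag{4.1}$$

Next choose $\beta_1,\dots,\beta_r\in\mathcal B$ whose values form a basis of $\mathcal B(x)$. For small $\ell=\sum\ell^i\beta_i(x)$, let $e(\ell)\in\Delta$ be the jet obtained from

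$$c_y=\exp(\ell^1(y)\beta_1)\cdots\exp(\ell^r(y)\beta_r).$$

Its 1-jet corresponds to $\ell$. By Lemma 1.4 the path $e(t\ell)$ has velocity in $\mathfrak n$. So $e$ is a smooth map into $Q$ with $e(0)=1$.

Now let $p_j\in\Delta$ tend to $1$ in $\Gamma$. The corresponding $\ell_j$ tend to $0$. By (4.1), for large $j$ we have $p_j=e(\ell_j)\exp v_j$ with $v_j\in\mathfrak n\cap\mathfrak u$ and $v_j\to0$. Hence $p_j$ eventually lies in $Q$ and tends to $1$ in the Lie group topology of $Q$. Thus $Q$ is embedded in $\Gamma$ and open in $N^k$. So $N^k$ is locally compact, and therefore closed. □

*Proof of Theorem 4.1.* a) The group $N^k$ acts freely and properly on $Z^k_x$ from the right, and it preserves the initial submanifold $R^k_x$. So $X=R^k_x/N^k$ is a Hausdorff, second countable manifold. Its tangent space at the base point $\xi$ is $J^k_x\mathcal B/\mathfrak n=\mathcal B_x$. Taking jets defines a smooth $\mathcal G$-equivariant map

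$$p\colon H_x=\mathcal G/N_x\longrightarrow X .$$

Claim: *Every plot of the fiber $p^{-1}(\xi)$ is locally constant.*

Lift the plot to a plot $b_u$ of $\mathcal G$, defined on a ball. The $k$-jets of the path $t\mapsto b_0^{-1}b_{tu}$ lie in $N^k$. By Lemma 4.3 its velocities are null at $x$. By Lemma 4.2, $b_0^{-1}b_u\in N_x$. △

Choose $\alpha_1,\dots,\alpha_d\in\mathcal B$ inducing a basis of $\mathcal B_x$, and put $E(t)=\exp(t_1\alpha_1)\cdots\exp(t_d\alpha_d)$. The map $t\mapsto E(t)\xi$ is a diffeomorphism from a small ball $D$ onto a neighborhood $W$ of $\xi$. Call its inverse $\tau$. Then

$$D\times p^{-1}(\xi)\to p^{-1}(W),\qquad(t,h)\mapsto E(t)h$$

is a diffeomorphism, with inverse $h\mapsto\big(\tau(ph),E(\tau(ph))^{-1}h\big)$. As $\mathcal G$ acts transitively on $X$, the claim shows that $H_x$ is a connected covering manifold of $X$. This proves a).

b) The map $\mathbf t\colon H_x\to L$ is smooth since $L$ is initial. It is a surjective submersion by equivariance. So $H_x^x$ is a closed submanifold with smooth group operations. A local section $\sigma$ of $\mathbf t$ gives the trivialization $h\mapsto(\mathbf th,\sigma(\mathbf th)^{-1}h)$. Multiplying by local sections on both sides identifies $H|_L$ with the gauge groupoid. □

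The vector field generated by $\alpha\in\mathcal B$ on $H_x$ is related through $X$ to $\alpha^Z$. So the map from $\mathcal B$ to the sections of the Lie algebroid of $H|_L$ preserves brackets. The proof of Theorem A is complete.

The Corollary in the introduction follows. Indeed, if the orbits of $H'$ lie in leaves, then the elements of $\mathcal S(H')$ are tangent to the leaves, because leaves are initial.

**Example 4.4.** Let $\mathcal F$ consist of the vector fields on $\mathbb R$ vanishing on $(-\infty,0]$. This is the example of [3, Rem. 3.4 a)]. Here $\mathcal F_x=0$ for $x\le0$ and $\mathcal F_x=\mathbb R$ for $x>0$. By Theorem 4.1 all holonomy groups are trivial, so $\Phi$ is a bijection from $H(\mathcal F)$ onto the equivalence relation of the partition.

# 5 The neighborhood of a leaf

In this section $G=M\times M$, so bisections are diffeomorphisms. We call a Stefan subalgebroid of a tangent bundle simply a **foliation**. We fix a foliation $\mathcal F$ and an embedded leaf $L$ of codimension $q$, and prove Theorem B.

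## 5.1 Splitting charts

A **transverse model** is a foliation $\mathcal T$ of $\mathbb R^q$ whose elements vanish at $0$. Only its germ at $0$ matters. For a manifold $\Lambda$, the **product foliation** of $\Lambda\times\mathbb R^q$ consists of the vector fields whose $\mathbb R^q$-component belongs locally to $\mathcal T$ on each slice $\{\lambda\}\times\mathbb R^q$.

Taylor expansion in $\lambda$ and Theorem 3.1 show that this module is the closure of the velocity module of $(\Lambda\times\Lambda)\times H(\mathcal T)$. So it is a foliation, by Prop. 3.2. Lemma 1.4 gives:

$(*)$ *A local diffeomorphism of $\Lambda\times\mathbb R^q$ commuting with the projection to $\mathbb R^q$ preserves the product foliation.*

A **splitting chart** over an open set $V\subset L$ is a diffeomorphism from a neighborhood of $V\times\{0\}$ in $V\times\mathbb R^q$ onto an open subset of $M$, which is the identity on $V$ and carries the product foliation to $\mathcal F$. The next lemma is classical in nearby settings [21][7][1].

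**Lemma 5.1.** There is a transverse model for which $L$ is covered by splitting charts. The charts can be chosen to preserve the fibers of a given tubular neighborhood.

*Proof.* Let $X_1,\dots,X_p\in\mathcal F$ give a basis of $T_xL$, and take a transversal disc $D\cong\mathbb R^q$ at $x$. Use the coordinates $(t,z)\mapsto\exp(t_1X_1)\cdots\exp(t_pX_p)(z)$ on a small box. By Prop. 2.1 and Lemma 1.4, the fields $\partial/\partial t_i$ belong locally to $\mathcal F$. By Remark 2.2, translations in $t$ preserve $\mathcal F$.

Let $\mathcal T$ consist of the compactly supported fields on $D$ whose $t$-independent extension belongs locally to $\mathcal F$. It is closed, it is stable by Remark 2.2, and its elements vanish at $0$. If a field $Y_t(z)$ tangent to the slices belongs locally to $\mathcal F$, then so does each $Y_{t_0}(z)$, being a diagonal of its translates. Conversely, $Y_t(z)$ is a diagonal of the fields $Y_{t_0}(z)$. So $\mathcal F$ is the product foliation in these coordinates.

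Elements of $\mathcal G(\mathcal F)$ move this chart to every point of $L$. By $(*)$ we may replace the coordinate $t$ by the tubular projection. □

## 5.2 Symmetries of the transverse model

An **admissible family** over $\Lambda$ is a germ along $\Lambda\times\{0\}$ of an automorphism of the product foliation of the form $(\lambda,z)\mapsto(\lambda,g_\lambda(z))$, with $g_\lambda(0)=0$. Equivalently, each $g_\lambda$ preserves $\mathcal T$, and all velocities of the family belong locally to $\mathcal T$.

Admissible families over a point form a group $\mathrm{Sym}(\mathcal T)$. Let $\mathcal N$ be the normal subgroup of endpoints of admissible paths which start at the identity and have velocities null at $0$. Its elements are tangent to the identity. We put

$$\mathrm{Hol}(\mathcal T)=\mathrm{Sym}(\mathcal T)/\mathcal N$$

and call the image of a symmetry its **class**.

**Lemma 5.2.** a) $\mathrm{Hol}(\mathcal T)$ is a Lie group whose identity component is the holonomy group of $\mathcal T$ at $0$.

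b) The class of an admissible family is a smooth map to $\mathrm{Hol}(\mathcal T)$, and locally every smooth map arises in this way. The class is locally constant if and only if all velocities are null at $0$.

c) Let $g$ be admissible over $\Lambda$, and let $a\colon(\mathbb R^q,0)\to\Lambda$ be smooth. Then $z\mapsto g_{a(z)}(z)$ is a symmetry with the same class as $g_{a(0)}$.

*Proof.* We start with c). In coordinates with $a(0)=0$, the germs $z\mapsto g_{ta(z)}(z)$ all have the same invertible linear part. By Lemma 1.4 the velocities of this path belong locally to $\mathcal T$ and are null at $0$. Remark 2.2 now gives c).

Next, an element $b\in\mathcal G(\mathcal T)$ lies in $N_0$ if and only if its germ lies in $\mathcal N$. Indeed, if $b\in N_0$ then $b(z)=c_z(z)$ with $c_0=1$, and c) applies. Conversely, if the germ lies in $\mathcal N$, cut off the velocity of a path leading to it. Lemma 4.2 gives an element of $N_0$ with the same germ as $b$, and elements with trivial germ lie in $N_0$.

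So the connected Lie group $\mathcal G(\mathcal T)/N_0$ injects into $\mathrm{Hol}(\mathcal T)$. By Remark 2.2, every admissible family is locally of the form $b_\lambda g_{\lambda_0}$ with $b_\lambda$ smooth in $\mathcal G(\mathcal T)$. In particular this subgroup is normal, and conjugation acts on it smoothly. Declaring it open gives a), and b) follows from Theorem 4.1 a). □

Write $\mathcal N(\Lambda)$ for the group of admissible families over $\Lambda$ with trivial class. On any manifold these groups form a sheaf. A **loop** over $\Lambda$ is an element $c_u$ of $\mathcal N([0,1]\times\Lambda)$ with $c_0=c_1=\mathrm{id}$. The next two propositions are proved in Appendix A.

**Proposition 5.3.** Let $\Lambda$ be a compact manifold, possibly with boundary. Every loop over $\Lambda$ is homotopic through loops to the constant loop, by an element of $\mathcal N([0,1]^2\times\Lambda)$.

**Proposition 5.4.** Let $K$ be a compact Lie group. Every smooth homomorphism $K\to\mathrm{Hol}(\mathcal T)$ is the class of an admissible family over $K$ which, in suitable coordinates on $(\mathbb R^q,0)$, is an orthogonal representation.

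**Corollary 5.5.** Let $\Lambda$ be a manifold without boundary.

a) Every element of $\mathcal N(\Lambda)$ is joined to the identity by an element of $\mathcal N([0,1]\times\Lambda)$.

b) A sheaf of sets on $\Lambda$ which is locally isomorphic to the sheaf $\mathcal N$ has a global section.

*Proof.* A sheaf is *soft* if sections over closed sets extend globally. On a paracompact space this is a local property [13, Thm. II.3.4.1], and a soft sheaf has a global section.

The sheaf of loops is soft. Indeed, given a loop near a compact set, take a homotopy $h_\tau$ from the constant loop to it over a compact neighborhood. Substituting a cutoff function on $\Lambda$ for $\tau$ gives a global extension.

For $g\in\mathcal N(\Lambda)$, consider the sheaf of paths from the identity to $g$. It has local sections: contract a coordinate ball to its center and use the definition of $\mathcal N$. So it is locally isomorphic to the sheaf of loops, and it has a global section. This is a). The same cutoff argument now shows that $\mathcal N$ is soft, which gives b). □

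## 5.3 Holonomy determines the foliation

Consider a local automorphism of the product foliation which preserves $\Lambda\times\{0\}$, and write it as

$$(\lambda,z)\mapsto(a(\lambda,z),g_\lambda(z)).$$

It is the composition of $(\lambda,z)\mapsto(\lambda,g_\lambda(z))$ with a map as in $(*)$. Hence $g$ is admissible. We call $g$ the *transverse part*. By Lemma 5.2 c), the classes of transverse parts multiply under composition.

So the changes between splitting charts define a cocycle, and with it a principal $\mathrm{Hol}(\mathcal T)$-bundle $P_L\to L$. This bundle depends only on the germ of $\mathcal F$ along $L$.

**Lemma 5.6.** There is a Lie group homomorphism $H_x^x\to\mathrm{Hol}(\mathcal T)$ such that $P_L\cong H_x\times_{H_x^x}\mathrm{Hol}(\mathcal T)$.

*Proof.* Taking transverse parts lets $\mathcal G(\mathcal F)$ act on $P_L$ by bundle automorphisms. The action is smooth, as one sees by including the parameter of a plot in $\Lambda$.

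Let $n\in N_x$, so that $n(y)=c_y(y)$ with $c_x=1$. In a splitting chart, the transverse parts of the $c_y$ on the slice through $x$ form an admissible family $g_y$ with $g_x=\mathrm{id}$. The transverse part of $n$ on this slice is $z\mapsto g_{(x,z)}(z)$, which has trivial class by Lemma 5.2 c). So $N_x$ fixes the fiber of $P_L$ over $x$. The orbit map of a point of that fiber therefore descends to a morphism of principal bundles $H_x\to P_L$. □

**Theorem 5.7.** Fix a connected manifold $L$ and a transverse model $\mathcal T$. The assignment $\mathcal F\mapsto P_L$ is a bijection between

- germs along $L$ of foliations having $L$ as an embedded leaf with transverse model $\mathcal T$, up to diffeomorphisms fixing $L$ pointwise;
- isomorphism classes of principal $\mathrm{Hol}(\mathcal T)$-bundles over $L$.

*Proof.* Take two germs and an isomorphism of their bundles, and choose tubular neighborhoods. Consider the sheaf on $L$ of germs of fiber-preserving isomorphisms of the foliations which fix $L$ pointwise and induce the given bundle isomorphism. In fiber-preserving splitting charts, its sections are the admissible families with a prescribed smooth class. By Lemma 5.2 b), it is locally isomorphic to $\mathcal N$. By Cor. 5.5 b) it has a global section, which is the required isomorphism of germs. This proves injectivity.

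Given a principal bundle, cover $L$ by finitely many open sets $V_1,\dots,V_m$, not necessarily connected, on which it is trivial. We lift its cocycle to a cocycle of admissible families by induction. Suppose this is done on $V_1\cup\dots\cup V_{j-1}$. On the intersection of this set with $V_j$, the compatible lifts of the transition functions to $V_j$ form a sheaf locally isomorphic to $\mathcal N$. A global section of it completes the step.

Gluing neighborhoods of the $V_j\times\{0\}$ along the lifted cocycle gives a germ of manifold along $L$. The product foliations glue, since stability is local by Remark 2.2. The resulting foliation has the given bundle. □

## 5.4 The slice theorem

Let $K$ act on $\mathbb R^q$ by a representation which is an admissible family over $K$, and let $P\to L$ be a principal $K$-bundle. The transition functions of $P\times_K\mathbb R^q$ preserve the product foliation near the zero section. We denote the resulting germ of foliation by $P\times_K(\mathbb R^q,\mathcal T)$.

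**Theorem 5.8.** Suppose $H_x^x$ has finitely many components, and let $K$ be a maximal compact subgroup. Then $H_x$ reduces to a principal $K$-bundle $P$, the group $K$ acts orthogonally in suitable coordinates on the transverse model, and $\mathcal F$ is isomorphic near $L$ to $P\times_K(\mathbb R^q,\mathcal T)$.

*Proof.* The quotient $H_x^x/K$ is a Euclidean space, so the reduction exists. Apply Prop. 5.4 to $K\subset H_x^x\to\mathrm{Hol}(\mathcal T)$. The principal bundle of the resulting model is $P\times_K\mathrm{Hol}(\mathcal T)$, which is $P_L$ by Lemma 5.6. Theorem 5.7 finishes the proof. □

Since $H_x$ is connected, $\pi_0(H_x^x)$ is a quotient of $\pi_1(L)$. This completes the proof of Theorem B.

We record two consequences. The first is a smooth version of a formal result of [16]. The second is a Levi-type theorem in the spirit of Conn's linearization theorem.

**Corollary 5.9.** a) If $L$ is simply connected and the elements of $\mathcal T$ vanish to second order at $0$, then $\mathcal F$ is the product foliation near $L$.

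b) Every compact semisimple subalgebra of $\mathcal T/I_0\mathcal T$ lifts to a Lie algebra of germs of elements of $\mathcal T$ which are linear in suitable coordinates.

*Proof.* a) The group $K$ in Theorem 5.8 is connected. The generators of its linear action belong locally to $\mathcal T$, so they vanish.

b) Apply Prop. 5.4 to the simply connected group of the subalgebra, and take velocities at the identity. □

# A An iteration by compositions

In this appendix we prove Propositions 5.3 and 5.4. All constants are independent of $\mathcal T$.

## A.1 Estimates

Let $\Lambda$ be a compact manifold with corners, and let $D_r\subset\mathbb R^q$ be the closed ball of radius $r\in[1,2]$. A *family* is a smooth map $\phi\colon\Lambda\times D_r\to\mathbb R^q$ such that each $\phi_\lambda$ fixes $0$ and is tangent to the identity there. Products and inverses are taken at fixed $\lambda$. We write $\|\phi\|_k$ for the $C^k$ norm of $\phi-\mathrm{id}$ in *all* variables. We use the standard interpolation inequalities

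$$\|\phi\|_j\le C\,\|\phi\|_i^{\frac{k-j}{k-i}}\,\|\phi\|_k^{\frac{j-i}{k-i}}\qquad(i\le j\le k,\ i<k).$$

Given a germ along $\Lambda\times\{0\}$ of such a family, the rescaled family $\varepsilon^{-1}\phi(\varepsilon z)$ tends to the identity in every $C^k$ norm on $D_2$ as $\varepsilon\to0$. So, after rescaling $\mathcal T$ as well, we may assume that any one norm is as small as we wish.

**Lemma A.1.** Let $\phi_1,\dots,\phi_N$ be families with $a=\sum\|\phi_i\|_1$ small. Then $\Pi=\phi_1^{\pm1}\cdots\phi_N^{\pm1}$ is defined on $D_{r-Ca}$, and

$$\|\Pi\|_1\le Ca,\qquad\Big|\Pi-\mathrm{id}-\sum\pm(\phi_i-\mathrm{id})\Big|\le Ca^2,\qquad\|\Pi\|_k\le C_k\Big(1+\sum\|\phi_i\|_k\Big).$$

The constants do not depend on $N$. For an infinite sequence with $a$ small and $\sum\|\phi_i\|_k<\infty$ for all $k$, the partial products, taken in either order, converge in $C^\infty$.

*Proof.* The first two estimates follow from the chain rule and the mean value theorem.

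For the third, let $k\ge2$ and define $\mu$ by $\mu^{k-1}=1+\sum\|\phi_i\|_k$. Interpolation and Hölder's inequality give $\sum_i\|\phi_i\|_j\le C_k\mu^{j-1}$ for $1\le j\le k$. In a chart of $\Lambda$, regard $\phi_i$ as the map $(\lambda,z)\mapsto(\lambda,\phi_{i,\lambda}(z))$, and conjugate it by the dilation of ratio $\mu$. This multiplies derivatives of order $j$ by $\mu^{1-j}$. So the derivatives of orders $1,\dots,k$ of the rescaled $\phi_i-\mathrm{id}$ are bounded by numbers $e_i$ with $\sum e_i\le C_k$.

The $k$-jet of a map at a point, without its constant term, acts by substitution on truncated polynomials. For the rescaled $\phi_i^{\pm1}$ this matrix is $I+O(e_i)$. The product of these matrices is bounded independently of $N$. Hence the rescaled $\Pi$ has bounded derivatives of orders $1,\dots,k$. Undoing the dilation gives the third estimate.

Finally, the partial products of an infinite sequence are Cauchy in $C^0$ and bounded in every $C^k$. They converge in $C^\infty$ by interpolation. □

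The next lemma straightens a path using only compositions.

**Lemma A.2.** Let $c_u$ be a family over $[0,1]\times\Lambda$ with $c_0=\mathrm{id}$ and $\|c\|_2\le\delta$, where $\delta$ is small. Put $N=\lceil1/\delta\rceil$, and for $u,v\in[0,1]$ put

$$S_{u,v}=s_{N-1}\cdots s_1s_0,\qquad s_i=c_{(iv+u)/N}\;c_{iv/N}^{-1}.$$

Then $S_{0,v}=\mathrm{id}$ and $S_{u,u}=c_u$, and

$$\|S\|_1\le C\delta,\qquad\|S\|_k\le C_k\delta^{-1}(1+\|c\|_k).$$

The path $\tilde c_u=S_{u,1}$ has the same endpoints as $c$. For each fixed $u$,

$$\|\tilde c_u\|_1\le Cu\delta,\qquad|\tilde c_u-\mathrm{id}-u(c_1-\mathrm{id})|\le Cu\delta^2 .\tag{A.1}$$

*Proof.* For $v=u$ the product telescopes. Let $\dot c$ denote the derivative in the path variable. Then

$$s_i-\mathrm{id}=\frac uN\Big(\int_0^1\dot c_{(iv+tu)/N}\,dt\Big)\circ c_{iv/N}^{-1}.$$

The factor after $u/N$ has $C^1$ norm at most $C\delta$. Also $\|s_i\|_k\le C_k(1+\|c\|_k)$ by Lemma A.1. A second application of Lemma A.1 gives the three norm estimates.

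For $v=1$ the formula gives $s_i-\mathrm{id}=\frac uN(\dot c_{i/N}+O(\delta^2))$. The Riemann sum $\frac1N\sum\dot c_{i/N}$ equals $c_1-\mathrm{id}+O(\delta^2)$. The second estimate of Lemma A.1, at fixed $u$, completes the proof. □

For a finite list $X$ of families, let $\|X\|_k$ be the sum of the norms.

**Lemma A.3.** Suppose a procedure assigns to each state $X$ with $\|X\|_2\le\delta$, for small $\delta$, a new state $X'$ and a list $w$ of families. Suppose it decreases the radius by at most $C\delta$, and that

$$\|X'\|_0\le C\delta^2,\qquad\|w\|_1\le C\delta,\qquad\|X'\|_k+\|w\|_k\le C_k\delta^{-m}(1+\|X\|_k),$$

with $m$ independent of $k$. If the initial state lives on $D_2$ and its norm of order $8(3m+2)$ is small enough, the procedure can be repeated indefinitely. The states then tend to the identity in $C^\infty$, and $\sum_n\|w^{(n)}\|_j<\infty$ for all $j$.

*Proof.* At step $n$ use $\delta_n=\delta_0^{(3/2)^n}$. Then $\delta_0\cdots\delta_n\ge\delta_n^3$. As long as the procedure runs, we therefore have

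$$\|X^{(n+1)}\|_k+\|w^{(n)}\|_k\le(C_k+1)^{n+1}\,\delta_n^{-3m}\,(1+\|X^{(0)}\|_k).$$

Interpolate between the orders $0$ and $k=4(3m+2)j$. With new constants $C'_j$ this gives

$$\|X^{(n+1)}\|_j\le(C'_j)^{n+1}(1+\|X^{(0)}\|_k)\,\delta_n^{7/4},\qquad\|w^{(n)}\|_j\le(C'_j)^{n+1}(1+\|X^{(0)}\|_k)\,\delta_n^{3/4}.$$

Take $\delta_0$ small and $\|X^{(0)}\|_{8(3m+2)}\le\delta_0$. For $j=2$ the first bound is then at most $\delta_n^{3/2}=\delta_{n+1}$ for all $n$, so the procedure continues. The total loss of radius is $O(\delta_0)$. The two bounds for general $j$ give the conclusions. □

**Remark A.4.** Suppose families on a fixed ball have velocities which belong locally to $\mathcal T$ on their whole domain and are null at $0$. These conditions say that jets lie in given finite-dimensional spaces, so they pass to $C^\infty$ limits. If moreover the limit is the identity at one end of a path variable, then it is admissible with trivial class, by Remark 2.2 and Lemma 5.2 b).

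## A.2 The proof of Proposition 5.3

The state is the loop $c$. Put $c'=\tilde c$ and

$$w_{\tau,u}=c_u^{-1}\,S_{u,\,u+\tau(1-u)}.$$

This is a homotopy through loops from the identity to $c^{-1}c'$. Both $c'$ and $w$ are products of reparametrizations of $c^{\pm1}$. So they are admissible on their whole domain and have trivial class.

Since $c_1=\mathrm{id}$, (A.1) gives $\|c'\|_0\le C\delta^2$. Thus Lemma A.3 applies with $m=1$. By Lemma A.1 the product $w^{(0)}w^{(1)}w^{(2)}\cdots$ converges, and by Remark A.4 its limit lies in $\mathcal N([0,1]^2\times\Lambda)$. At $\tau=0$ it is the identity, and at $\tau=1$ it telescopes to $c^{-1}$. Its inverse is the required homotopy. □

## A.3 The proof of Proposition 5.4

Corollary 5.5 depends only on Prop. 5.3, so we may use it. By part b), the homomorphism is the class of an admissible family $\sigma_g$ over $K$. The linear parts of the $\sigma_g$ form a representation. We take it to be orthogonal and write it simply as $g$. By part a), there is $c\in\mathcal N([0,1]\times K\times K)$ with

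$$c_0=\mathrm{id},\qquad c_1(g,h)=\sigma_g\sigma_h\sigma_{gh}^{-1}.$$

The state is $X=(c,\ \sigma_gg^{-1})$. Assume $\|X\|_2\le\delta$. Below, $O(\delta^2)$ refers to the $C^0$ norm. We write $g\cdot f=g\circ f\circ g^{-1}$. This operation is bounded in every $C^k$ norm.

*Averaging the defect.* Put $\gamma=c_1-\mathrm{id}$ and $\beta(g)=\int_K\gamma(g,h)\,dh$, using normalized Haar measure. Associativity gives

$$c_1(g,h)\,c_1(gh,l)=\big(\sigma_gc_1(h,l)\sigma_g^{-1}\big)\,c_1(g,hl).$$

Linearize this with Lemma A.1 and integrate over $l$. We obtain

$$\gamma(g,h)+\beta(gh)=g\cdot\beta(h)+\beta(g)+O(\delta^2).\tag{A.2}$$

Partition $K$ into at most $C\delta^{-\dim K}$ sets of diameter at most $\delta$. Let $p_j$ be their measures, choose a point $h_j$ in each, and define

$$b_u(g)=\prod_j\tilde c_{\,up_j}(g,h_j).$$

By Lemma A.2 the $j$-th factor has $C^1$ norm at most $Cp_j\delta$. So (A.1) and Lemma A.1 give

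$$b_u(g)=\mathrm{id}+u\beta(g)+O(\delta^2),\qquad\|b\|_1\le C\delta,\qquad\|b\|_k\le C_k\delta^{-m}(1+\|c\|_k),$$

where $m=1+\dim K$. Now put $\sigma'_g=b_1(g)^{-1}\sigma_g$ and

$$c'_u(g,h)=b_u(g)^{-1}\,\big(\sigma_gb_u(h)^{-1}\sigma_g^{-1}\big)\,\tilde c_u(g,h)\,b_u(gh).$$

The families $b$ and $c'$ are admissible with trivial class. We have $c'_0=\mathrm{id}$ and $c_1'(g,h)=\sigma'_g\sigma'_h\sigma_{gh}'^{-1}$. By (A.1) and (A.2), $c'=\mathrm{id}+O(\delta^2)$.

*Changing coordinates.* Put $\theta=\int_Kg^{-1}\sigma'_g\,dg$. Then

$$\theta\sigma'_h=\int_Kg^{-1}c'_1(g,h)\sigma'_{gh}\,dg=h\theta+O(\delta^2).$$

Conjugate $\sigma'$, $c'$ and the transverse model by $\theta$. This gives a new state $X'$ with $\|X'\|_0\le C\delta^2$. By Lemma A.1, the other hypotheses of Lemma A.3 hold with $w=(b,\theta)$.

*Passing to the limit.* Let $b^{(n)},\theta^{(n)},\sigma^{(n)}$ be the successive data, so that $\sigma^{(n)}_g\to g$. By Lemma A.1 the products

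$$T^{(n)}=\theta^{(n)}\cdots\theta^{(0)},\qquad W^{(n)}_u=\theta^{(n)}(b^{(n)}_u)^{-1}\cdots\theta^{(0)}(b^{(0)}_u)^{-1}$$

converge in $C^\infty$, say to $T$ and $W_u$. By construction $\sigma^{(n+1)}_g=W^{(n)}_1(g)\,\sigma_g\,(T^{(n)})^{-1}$. In the limit,

$$T^{-1}gT=\big(T^{-1}W_1(g)\big)\,\sigma_g .$$

The family $(T^{(n)})^{-1}W^{(n)}_u$ is the product of the $(b^{(i)}_u)^{-1}$, each written in the original coordinates. So it is admissible for the original $\mathcal T$, it has trivial class, and it is the identity at $u=0$. By Remark A.4, $T^{-1}W\in\mathcal N([0,1]\times K)$. Therefore $g\mapsto T^{-1}gT$ is admissible and has the same class as $\sigma$. In the coordinates $T$ it is an orthogonal representation. □
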